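\documentclass[11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,bm,cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{ids}{Identities}[section]
\newtheorem{rem}{Remark}[section]
\def\div{\operatorname{div}}
\def\Div{\operatorname{Div}}
\def\curl{\operatorname{curl}}
\def\Curl{\operatorname{Curl}}
\def\sym{\operatorname{sym}}
\def\Sym{\operatorname{Sym}}
\def\tr{\operatorname{tr}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}

\title{Short proofs of the compatibility and incompatibility relations\\ for piecewise smooth strain fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relations of Pandey and Gupta, which express the incompatibility of a piecewise smooth strain through bulk and interfacial densities of defects and metric anomalies, are given a shorter proof. First, their compatibility theorems for perfectly and imperfectly bonded interfaces are reduced to the classical theorem of Saint-Venant by subtracting at most four explicit displacements. No existence or regularity theorem for distributional potentials is used. Next, the incompatibility relations are obtained by noting that the dipole layers of the contortion and of the curl of the metric anomaly cancel, so that neither has to be differentiated. The argument also yields a reduced form of the relations which admits a converse.
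\end{abstract}

\section{Introduction}

Dislocations, disclinations, and metric anomalies, such as thermal or growth strains, stress a linearly elastic body by making its strain incompatible \cite{kroner,dewit}. For smooth fields this is expressed by one tensorial differential equation. For fields which jump across an interface, or concentrate on it, further equations must hold on the interface. Pandey and Gupta \cite{PG} found these for a general curved interface. Their main result is the set of strain incompatibility relations in \cite[Section 4.2]{PG}, restated here as Theorem \ref{main}. It is accompanied by two compatibility theorems \cite[Propositions 3.1 and 3.2]{PG}, according to which incompatibility is the only obstruction to the existence of a displacement in a simply connected body. We give shorter proofs of all three results under the same hypotheses.

The compatibility theorems are proved in \cite{PG} by integrating in the space of distributions. The argument invokes Mardare's distributional Poincar\'e lemma \cite{mardare}, and then identifies the potentials through a three part regularity lemma and two corollaries. One could instead start from the Saint-Venant theorems in $L^2$ or $H^{-1}$ \cite{CC,ACGK}, or from Voigt's later proof of Mardare's lemma \cite{voigt}. Each of these routes still needs an existence theorem for rough data. We remove the singularity before integrating. Each compatibility condition says that one singular term of the strain is produced by an explicit displacement. After these displacements are subtracted, the strain is of class $C^2$ and the classical theorem applies. The device is a linear counterpart of the coordinate changes which remove jumps in the derivatives of a metric in general relativity \cite{lich,MS}. A related subtraction is used for curl free vector fields in \cite[Lemma 2.1(c)]{PG}. For flat interfaces, the distributional incompatibility has also been computed in the finite element literature \cite{AAW,christiansen}.

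The incompatibility relations are obtained in \cite{PG} by expanding the contribution of each source separately. Two of these expansions need the curl of a dipole layer. This is the most laborious identity of that paper, and it brings in derivatives of the curvature and second normal derivatives of test functions. We first add the curl of the metric anomaly to the contortion, in the spirit of Kr\"oner's quasi-dislocations \cite{kroner}. The sum turns out to have no dipole layer. The main theorem therefore needs only the divergence theorem, once in the bulk and once on the interface. We are not aware of earlier proofs of the results of \cite{PG} along these lines.

Section \ref{prelim} fixes the notation and states the tools. Compatibility is treated in Section \ref{comp}. The main theorem is proved in Section \ref{incomp}, using only Lemma \ref{unique} and Identity \ref{layers}(a). Section \ref{conc} concludes. The identities are proved in Appendix \ref{appA}. Appendix \ref{appB}, which is not used elsewhere, proves the remaining existence theorem of \cite{PG}.

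\section{Mathematical Preliminaries}\label{prelim}

\subsection{Notation}

We keep the sign conventions of \cite{PG} and sum over repeated indices. The open set $\Omega\subset\mathbb{R}^3$ is separated into open sets $\Omega^+$ and $\Omega^-$ by a smooth embedded surface $S$, which is closed relative to $\Omega$ and has no edge inside $\Omega$. The unit normal $\bm n$ points from $\Omega^+$ into $\Omega^-$. A field $b$ is \emph{piecewise smooth} if its restrictions to $\Omega^\pm$ are smooth up to $S$. Its jump is $\jump{b}=b^+-b^-$. Nothing is required at $\partial\Omega$.

In a tubular neighbourhood $V\subset\Omega$ of $S$, possibly of variable width, write $\bm x=\bm p+s\bm n(\bm p)$ with $\bm p\in S$. Fields on $S$ are extended to $V$ independently of $s$. Then $\bm n=\nabla s$, and the normal derivative is $\partial_n=n_i\partial_i=\partial/\partial s$. The tangential derivatives are $\partial^S_i=\partial_i-n_i\partial_n$. The tensor $\bm L=\nabla\bm n$ is symmetric, satisfies $\bm L\bm n=\bm 0$, and equals $\nabla_S\bm n$ on $S$. We put $\kappa=-\tr\bm L$.

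For a tensor field $\bm a$ and a vector $\bm v$,
\[
(\curl\bm a)_{ij}=\epsilon_{ilk}\partial_l a_{jk},\qquad
(\curl_S\bm a)_{ij}=\epsilon_{ilk}\partial^S_l a_{jk},\qquad
(\bm a\times\bm v)_{ji}=-\epsilon_{ilk}v_l a_{jk}.
\]
Three linear operators on tensor fields over $S$ abbreviate the expressions of \cite{PG}:
\begin{equation}\label{ops}
\R\bm a=(\bm a\times\bm n)^T,\qquad
\D\bm a=\curl_S\bm a-\kappa\R\bm a,\qquad
\M\bm a=-\div_S(\nabla_S\bm n\times\bm a).
\end{equation}
In components, $(\R\bm a)_{ij}=-\epsilon_{ilk}n_la_{jk}$ and $(\M\bm a)_{ij}=-\epsilon_{ilk}\partial^S_m(L_{ml}a_{jk})$.

\subsection{Distributions}

Given a piecewise smooth $b$ and smooth functions $c_0,\dots,c_r$ on $S$, define a distribution by
\[
\{b;c_0,\dots,c_r\}(\phi)=\int_\Omega b\,\phi\,dv+\sum_{k=0}^r\int_S c_k\,\partial_n^k\phi\,da,
\qquad \phi\in C_c^\infty(\Omega).
\]
Trailing zeros are omitted, and vector and tensor fields are treated componentwise. The term with $c_1$ is called the \emph{dipole layer}. The distributional curl and divergence are written $\Curl$ and $\Div$. The antisymmetry of $\epsilon_{ilk}$ gives
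\begin{equation}\label{trivial}
\tr\Curl\bm E=0\quad\text{for symmetric }\bm E,\qquad \Curl\Curl\sym\nabla\bm U=\bm 0 .
\end{equation}

\begin{lemma}\label{unique}
If $\{b;c_0,\dots,c_r\}=0$, then $b$ and all the $c_k$ vanish.
\end{lemma}
\begin{proof}
Test functions supported away from $S$ give $b=0$. Taking $\phi=s^r\psi$, with $\psi\in C_c^\infty(V)$, gives $r!\int_Sc_r\psi\,da=0$. Hence $c_r=0$, and we repeat with $r-1$.
\end{proof}

\subsection{Useful Identities}

The following identities are known, and are proved in Appendix \ref{appA}. The first set belongs to the calculus of surface layers \cite{EK,PG}, and the second goes back to Hadamard.

\begin{ids}[Derivatives of distributions]\label{layers}
Let the tensor field $\bm b$ and the vector field $\bm u$ be piecewise smooth, and let $\bm c$ be a smooth tensor field on $S$. Then

(a) $\Curl\{\bm b;\bm c\}=\{\curl\bm b;\ \R\jump{\bm b}+\D\bm c,\ \R\bm c\}$,

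(b) $\sym\nabla\{\bm u\}=\{\sym\nabla\bm u;\ -\sym(\jump{\bm u}\otimes\bm n)\}$,

(c) $\Curl\{\bm 0;\bm 0,\bm c\}=\{\bm 0;\ \M\bm c,\ \D\bm c,\ \R\bm c\}$.
\end{ids}

\begin{ids}[Jumps of derivatives]\label{hadamard}
Let $b$ be piecewise smooth.

(a) If $\jump{b}=0$, then $\jump{\partial_ib}=n_i\jump{\partial_nb}$.

(b) If $\jump{b}=\jump{\partial_nb}=0$, then $\jump{\partial_i\partial_jb}=n_in_j\jump{\partial_n^2b}$.
\end{ids}

\subsection{Two Ways of Constructing Displacements}

The first construction is Saint-Venant's classical theorem \cite{gurtin}. We recall its usual proof. It rests on the elementary fact that, for $r\geq1$, a curl free $C^r$ vector field on a simply connected open set is the gradient of a $C^{r+1}$ function.

\begin{lemma}\label{SV}
Let $\Omega$ be simply connected and let $\bm e\in C^2(\Omega,\Sym)$ satisfy $\curl\curl\bm e=\bm 0$. Then $\bm e=\sym\nabla\bm v$ for some $\bm v\in C^3(\Omega,\mathbb{R}^3)$, which is piecewise smooth if $\bm e$ is.
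\end{lemma}
\begin{proof}
The rows of $\curl\bm e$ are curl free, so $\curl\bm e=\nabla\bm\omega$, where $\div\bm\omega=\tr\curl\bm e=0$. The skew tensor $W_{jk}=-\epsilon_{jkm}\omega_m$ satisfies $\curl\bm W=(\div\bm\omega)\bm I-\nabla\bm\omega=-\curl\bm e$. Hence $\bm e+\bm W=\nabla\bm v$. If $\bm e$ is piecewise smooth, then first $\bm\omega$ and then $\bm v$ are continuous fields with piecewise smooth gradients.
\end{proof}

The second construction is explicit. It produces a strain with a prescribed leading singularity.

\begin{lemma}\label{corrector}
Let $\bm a\in C^\infty(S,\Sym)$ satisfy $\R^2\bm a=\bm 0$.

(a) There is a piecewise smooth $\bm w$ with $\sym(\jump{\bm w}\otimes\bm n)=\bm a$.

(b) For each $k\geq0$ there is a continuous, piecewise smooth $\bm w$ such that $\jump{\partial_n^j\sym\nabla\bm w}$ vanishes for $j<k$ and equals $\bm a$ for $j=k$.
\end{lemma}
\begin{proof}
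We have $(\R^2\bm a)_{ij}=\epsilon_{ilk}\epsilon_{jmp}n_ln_ma_{kp}$. In an orthonormal basis with third vector $\bm n$, the hypothesis reads $a_{11}=a_{12}=a_{22}=0$. Therefore
\[
\bm a=\sym(\bm h\otimes\bm n),\qquad \bm h=2\bm a\bm n-\langle\bm a\bm n,\bm n\rangle\bm n .
\]
Choose $\zeta\in C^\infty(\Omega)$, supported in $V$ and equal to $1$ near $S$. Put $\bm w=\bm 0$ in $\Omega^-$. In $\Omega^+$ put $\bm w=\zeta\bm h$ for (a), and $\bm w=\zeta s^{k+1}\bm h/(k+1)!$ for (b). Part (a) is then clear. Part (b) follows because, in $\Omega^+$ near $S$,
\[
\sym\nabla\bm w=\frac{s^k}{k!}\,\bm a+\frac{s^{k+1}}{(k+1)!}\,\sym\nabla\bm h .\qedhere
\]
\end{proof}

\section{Compatibility of Piecewise Smooth Strain Fields}\label{comp}

We reduce the perfectly bonded interface to Lemma \ref{SV} by three subtractions. One more subtraction reduces the imperfectly bonded interface to the perfectly bonded one.

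\subsection{Perfectly Bonded Interface}

Let $\bm e$ be a piecewise smooth symmetric tensor field. Identity \ref{layers}(a), used twice, gives $\Curl\{\bm e\}=\{\curl\bm e;\R\jump{\bm e}\}$ and $\Curl\Curl\{\bm e\}=\{\bm\eta_B;\bm\eta_{S_1},\bm\eta_{S_2}\}$, where
\begin{equation}\label{eta}
\bm\eta_B=\curl\curl\bm e,\qquad
\bm\eta_{S_1}=\R\jump{\curl\bm e}+\D\R\jump{\bm e},\qquad
\bm\eta_{S_2}=\R^2\jump{\bm e}.
\end{equation}
These are the \emph{incompatibility fields} of $\bm e$. By Lemma \ref{unique} and the definition of $\D$, the equation $\Curl\Curl\{\bm e\}=\bm 0$ is equivalent to
\begin{align}
\R^2\jump{\bm e}&=\bm 0\quad\text{on }S,\label{c1}\\
\R\jump{\curl\bm e}+\curl_S\R\jump{\bm e}&=\bm 0\quad\text{on }S,\label{c2}\\
\curl\curl\bm e&=\bm 0\quad\text{in }\Omega-S.\label{c3}
\end{align}

\begin{proposition}\label{perfect}
Let $\Omega$ be simply connected. Conditions \eqref{c1}--\eqref{c3} hold if and only if $\bm e=\sym\nabla\bm u$ in $\Omega-S$ for some continuous, piecewise smooth $\bm u$.
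\end{proposition}
\begin{proof}
If $\bm u$ exists, then $\{\bm e\}=\sym\nabla\{\bm u\}$ by Identity \ref{layers}(b), and the conditions follow from \eqref{trivial}.

Conversely, assume the conditions. By linearity and the implication just proved, subtracting from $\bm e$ the strain of a continuous, piecewise smooth displacement changes neither the hypothesis nor the conclusion. We do so three times, using Lemma \ref{corrector}(b) with $k=0,1,2$ and $\bm a=\jump{\partial_n^k\bm e}$. Each step leaves the jumps of lower order unchanged.
\begin{itemize}
\item By \eqref{c1}, $\R^2\jump{\bm e}=\bm 0$. So we may assume $\jump{\bm e}=\bm 0$.
\item Identity \ref{hadamard}(a) now gives $\jump{\curl\bm e}=-\R\jump{\partial_n\bm e}$, and \eqref{c2} becomes $\R^2\jump{\partial_n\bm e}=\bm 0$. So we may also assume $\jump{\partial_n\bm e}=\bm 0$.
\item Identity \ref{hadamard}(b) and \eqref{c3} now give $\R^2\jump{\partial_n^2\bm e}=\jump{\curl\curl\bm e}=\bm 0$. So we may also assume $\jump{\partial_n^2\bm e}=\bm 0$.
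\end{itemize}
By Identities \ref{hadamard}, no derivative of $\bm e$ of order at most two has a jump. Thus $\bm e\in C^2(\Omega,\Sym)$, Equation \eqref{c3} holds throughout $\Omega$ by continuity, and Lemma \ref{SV} applies.
\end{proof}

\begin{rem}[Topology of the two sides]
We integrate only over the whole of $\Omega$. No extra argument is therefore needed when $\Omega^+$ or $\Omega^-$ is not simply connected, as happens when $S$ is a torus inside a ball.
\end{rem}

\subsection{Imperfectly Bonded Interface}

Let $\bm e_B$ be piecewise smooth and $\bm e_S$ smooth on $S$, both symmetric. By Identities \ref{layers}(a) and (c), $\Curl\Curl\{\bm e_B;\bm e_S\}$ has bulk density $\curl\curl\bm e_B$, and its surface densities are, in order,
\[
\R\jump{\curl\bm e_B}+\D\R\jump{\bm e_B}+\D^2\bm e_S+\M\R\bm e_S,\qquad
\R^2\jump{\bm e_B}+(\R\D+\D\R)\bm e_S,\qquad
\R^2\bm e_S .
\]
Substitute $\D=\curl_S-\kappa\R$ and use the product rule $\curl_S(\kappa\bm a)=\kappa\curl_S\bm a-(\bm a\times\nabla_S\kappa)^T$. The three densities become $\bm q_3-\kappa\bm q_2+\kappa^2\bm q_1$, $\ \bm q_2-2\kappa\bm q_1$, and $\bm q_1$, where
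\begin{align*}
\bm q_1&=\R^2\bm e_S,\\
\bm q_2&=\R\curl_S\bm e_S+\curl_S\R\bm e_S+\R^2\jump{\bm e_B},\\
\bm q_3&=\R\jump{\curl\bm e_B}+\curl_S\R\jump{\bm e_B}+((\R\bm e_S)\times\nabla_S\kappa)^T+\curl_S\curl_S\bm e_S+\M\R\bm e_S .
\end{align*}
Hence $\Curl\Curl\{\bm e_B;\bm e_S\}=\bm 0$ is equivalent to the conditions of \cite[Proposition 3.2]{PG}:
\begin{equation}\label{c4}
\curl\curl\bm e_B=\bm 0\ \text{ in }\Omega-S,\qquad \bm q_1=\bm q_2=\bm q_3=\bm 0\ \text{ on }S.
\end{equation}

\begin{proposition}\label{imperfect}
Let $\Omega$ be simply connected. Conditions \eqref{c4} hold if and only if there is a piecewise smooth $\bm u$ with $\bm e_B=\sym\nabla\bm u$ in $\Omega-S$ and $\bm e_S=-\sym(\jump{\bm u}\otimes\bm n)$ on $S$.
\end{proposition}
\begin{proof}
The conditions are necessary by Identity \ref{layers}(b) and \eqref{trivial}. Conversely, since $\bm q_1=\bm 0$, Lemma \ref{corrector}(a) gives $\bm w$ with $\sym(\jump{\bm w}\otimes\bm n)=-\bm e_S$. The distribution
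\[
\{\bm e_B;\bm e_S\}-\sym\nabla\{\bm w\}=\{\bm e_B-\sym\nabla\bm w\}
\]
is annihilated by $\Curl\Curl$. By Proposition \ref{perfect}, $\bm e_B-\sym\nabla\bm w=\sym\nabla\bm v$ for a continuous, piecewise smooth $\bm v$. Take $\bm u=\bm v+\bm w$.
\end{proof}

\section{Incompatibility due to Defects and Metric Anomalies}\label{incomp}

We now state the model of \cite{PG} and prove the main theorem. The topology of $\Omega$ plays no role in this section.

\subsection{Defect Densities and Kinematics}

The dislocation density, the disclination density, and the symmetric metric anomaly have the form
\[
\bm A=\{\bm\alpha_B;\bm\alpha_{S_1},\bm\alpha_{S_2}\},\qquad
\bm\Theta=\{\bm\theta_B;\bm\theta_{S_1},\bm\theta_{S_2}\},\qquad
\bm E^Q=\{\bm e^Q_B;\bm e^Q_S\}.
\]
The contortion is $\bm\Gamma=\bm A-\frac12(\tr\bm A)\bm I=\{\bm\gamma_B;\bm\gamma_{S_1},\bm\gamma_{S_2}\}$. The kinematic fields are a symmetric strain $\bm E=\{\bm e\}$ and a bend-twist field $\bm K=\{\bm\kappa_B;\bm\kappa_S\}$. Extending de Wit's equations \cite{dewit}, Pandey and Gupta postulate
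\begin{equation}\label{post}
\bm\Theta=\Curl\bm K^T,\qquad
\bm A=\Curl(\bm E-\bm E^Q)+(\tr\bm K)\bm I-\bm K^T .
\end{equation}
The metric anomaly enters their result through the fields
\begin{align*}
\bm\eta^Q_B&=\curl\curl\bm e^Q_B,\\
\bm\eta^Q_{S_1}&=\R\jump{\curl\bm e^Q_B}+\D\big(\R\jump{\bm e^Q_B}+\D\bm e^Q_S\big)+\M\R\bm e^Q_S,\\
\bm\eta^Q_{S_2}&=\R\big(\R\jump{\bm e^Q_B}+\D\bm e^Q_S\big)+\D\R\bm e^Q_S,\\
\bm\eta^Q_{S_3}&=\R^2\bm e^Q_S .
\end{align*}
Substituting \eqref{ops} here and in the theorem below gives the formulas of \cite[Section 4.2]{PG} term by term.

\subsection{Strain Incompatibility}

\begin{theorem}[Pandey and Gupta \cite{PG}]\label{main}
If \eqref{post} holds, then the incompatibility fields \eqref{eta} satisfy
\begin{align}
\bm\eta_B&=\curl\bm\gamma_B+\bm\theta_B+\bm\eta^Q_B&&\text{in }\Omega-S,\label{m1}\\
\bm\eta_{S_1}&=\R\jump{\bm\gamma_B}+\D\bm\gamma_{S_1}+\M\bm\gamma_{S_2}+\bm\theta_{S_1}+\bm\eta^Q_{S_1}&&\text{on }S,\label{m2}\\
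\bm\eta_{S_2}&=\R\bm\gamma_{S_1}+\D\bm\gamma_{S_2}+\bm\theta_{S_2}+\bm\eta^Q_{S_2}&&\text{on }S,\label{m3}\\
\bm 0&=\R\bm\gamma_{S_2}+\bm\eta^Q_{S_3}&&\text{on }S.\label{m4}
\end{align}
\end{theorem}
\begin{proof}
Put $\bm G=\bm\Gamma+\Curl\bm E^Q$. By Identity \ref{layers}(a), $\bm G=\{\bm g_B;\bm g_1,\bm g_2\}$ with
\[
\bm g_B=\bm\gamma_B+\curl\bm e^Q_B,\qquad
\bm g_1=\bm\gamma_{S_1}+\R\jump{\bm e^Q_B}+\D\bm e^Q_S,\qquad
\bm g_2=\bm\gamma_{S_2}+\R\bm e^Q_S .
\]
As in \cite{PG}, the trace of \eqref{post}$_2$ gives $\tr\bm A=2\tr\bm K$, by \eqref{trivial}. Hence
\begin{equation}\label{G}
\bm G=\Curl\bm E-\bm K^T .
\end{equation}
Neither term on the right has a dipole layer, so $\bm g_2=\bm 0$ by Lemma \ref{unique}. Taking the curl of \eqref{G} and using \eqref{post}$_1$, we obtain $\Curl\Curl\bm E=\Curl\{\bm g_B;\bm g_1\}+\bm\Theta$. By Identity \ref{layers}(a) and Lemma \ref{unique}, this says
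\begin{equation}\label{reduced}
\bm\eta_B=\curl\bm g_B+\bm\theta_B,\qquad
\bm\eta_{S_1}=\R\jump{\bm g_B}+\D\bm g_1+\bm\theta_{S_1},\qquad
\bm\eta_{S_2}=\R\bm g_1+\bm\theta_{S_2}.
\end{equation}
The first equation is \eqref{m1}. Adding $\M\bm g_2=\bm 0$ to the second gives \eqref{m2}, and adding $\D\bm g_2=\bm 0$ to the third gives \eqref{m3}. Finally, \eqref{m4} is $\R\bm g_2=\bm 0$.
\end{proof}

\begin{rem}[Dipole terms]
The proof uses nothing about $\M$ except its linearity. The two terms of \eqref{m2} which contain $\M$ cancel each other, and this is why Identity \ref{layers}(c) is not needed.
\end{rem}

\begin{rem}[A converse]
Given $\bm E$, $\bm A$, $\bm\Theta$, and $\bm E^Q$, a field $\bm K=\{\bm\kappa_B;\bm\kappa_S\}$ satisfying \eqref{post} exists if and only if $\bm g_2=\bm 0$ and \eqref{reduced} holds. Necessity was shown above. For sufficiency, define $\bm K$ by \eqref{G}. It has the required form because $\bm g_2=\bm 0$. Equation \eqref{post}$_1$ is then \eqref{reduced}, and \eqref{post}$_2$ follows from $\bm A=\bm\Gamma-(\tr\bm\Gamma)\bm I$ and $\tr\bm\Gamma=-\tr\bm K$.
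\end{rem}

\section{Conclusion}\label{conc}

Both problems become elementary when the most singular term is removed first. In the compatibility problem, each condition allows one order of singularity to be subtracted, until the classical theorem applies. In the incompatibility problem, the kinematics forces the two dipole layers to cancel, and the relations reduce to \eqref{reduced} together with $\bm\gamma_{S_2}=-(\bm e^Q_S\times\bm n)^T$. We have not revisited the special cases which \cite{PG} discusses in remarks, such as dislocation loops and interfaces ending inside the body.

\appendix

\section{Proof of the Identities}\label{appA}

\subsection{Proof of Identities \ref{layers}}

Let $b$ and $c$ be scalar. The divergence theorem in $\Omega^\pm$ gives
\begin{equation}\label{A1}
\partial_l\{b\}=\{\partial_lb;\,-n_l\jump{b}\}.
\end{equation}
The divergence theorem on $S$ reads $\int_S\partial^S_l(c\phi)\,da=-\int_S\kappa n_lc\phi\,da$. Since $\partial_l=\partial_l^S+n_l\partial_n$, it gives
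\begin{equation}\label{A2}
\partial_l\{0;c\}=\{0;\ \partial^S_lc+\kappa n_lc,\ -n_lc\}.
\end{equation}
Part (b) follows from \eqref{A1}. For part (a), apply \eqref{A1} to $b_{jk}$ and \eqref{A2} to $c_{jk}$, and contract with $\epsilon_{ilk}$.

For part (c), the product rule gives $\partial_n\partial_l\phi=\partial_l\partial_n\phi-L_{ml}\partial_m\phi$, and so
\[
(\partial_l\{0;0,c\})(\phi)=(\partial_l\{0;c\})(\partial_n\phi)-(\partial_m\{0;L_{ml}c\})(\phi).
\]
Apply \eqref{A2} to both terms and use $n_mL_{ml}=0$ to get
\[
\partial_l\{0;0,c\}=\{0;\ -\partial^S_m(L_{ml}c),\ \partial^S_lc+\kappa n_lc,\ -n_lc\}.
\]
Now replace $c$ by $c_{jk}$ and contract with $\epsilon_{ilk}$. \qed

\subsection{Proof of Identities \ref{hadamard}}

Part (a) holds because $\jump{\partial^S_ib}=\partial^S_i\jump{b}=0$. Under the hypotheses of (b), no first derivative of $b$ jumps. Thus (a) applies to $\partial_jb$ and to $\partial_nb$, and $\partial_j\partial_nb-\partial_n\partial_jb=L_{mj}\partial_mb$ has no jump. Therefore
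\[
\jump{\partial_i\partial_jb}=n_i\jump{\partial_n\partial_jb}=n_i\jump{\partial_j\partial_nb}=n_in_j\jump{\partial_n^2b},
\]
which is (b). \qed

\section{Vector Potentials of Distributions}\label{appB}

The following result is \cite[Theorem 2.2]{PG}, where it is used in a remark on conservation laws and is proved with a regularizing homotopy. The standard parametrix argument is shorter, and we record it without any claim of novelty. As in \cite{PG}, we use the classical fact that a smooth divergence free field on a contractible open set is the curl of a smooth field.

\begin{theorem}
Let $\Omega\subset\mathbb{R}^3$ be open and contractible. Every vector valued distribution $\bm T$ on $\Omega$ with $\Div\bm T=0$ is the curl of a vector valued distribution.
\end{theorem}
\begin{proof}
Let $\Phi=-1/(4\pi|\bm x|)$. For a compactly supported distribution $F$, we have $\Delta(\Phi*F)=F$, and $\Phi*F$ is smooth away from the support of $F$. Choose a partition of unity $\rho_j\in C_c^\infty(\Omega)$ and functions $\zeta_j\in C_c^\infty(\Omega)$, with locally finite supports, such that $\zeta_j=1$ near the support of $\rho_j$. Put
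\[
\bm P=\sum_j\zeta_j\,\big(\Phi*(\rho_j\bm T)\big).
\]
Let $U$ be a ball with closure in $\Omega$. Let $\bm F$ be the sum of the finitely many $\rho_j\bm T$ for which the support of $\zeta_j$ meets $U$. On $U$ we have $\bm F=\bm T$, and $\bm P-\Phi*\bm F$ is a finite sum of the smooth fields $(\zeta_j-1)(\Phi*(\rho_j\bm T))$. Moreover,
\[
\bm F+\Curl\Curl(\Phi*\bm F)=\nabla(\Phi*\Div\bm F)
\]
is smooth on $U$, because $\Div\bm F$ vanishes there. Hence $\bm T+\Curl\Curl\bm P$ is smooth on $\Omega$. It is divergence free, so it equals $\curl\bm\omega$ for a smooth $\bm\omega$. Thus $\bm T=\Curl(\bm\omega-\Curl\bm P)$.
\end{proof}

\end{document}
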